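\documentclass[12pt]{article}
\title{A short construction of inflators on dp-finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\qsoc}{\operatorname{qsoc}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
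\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Johnson showed that dp-finite fields carry \emph{inflators}. These are families of maps $\Sub_K(K^n) \to \Sub_S(M^n)$ which resemble reduction modulo a valuation, but multiply dimensions by a constant $r$. We give a short, self-contained proof of this theorem and of its abstract form, including malleability and the formulas for the fundamental ring and ideal. The target is a ring of germs of endomorphisms, and the dimension formula comes from counting along a complete flag. The proof needs no pro-objects, no pregeometry of quasi-atoms, and no subadditivity of rank. We also shorten the proofs that 1-inflators come from valuations and that every inflator yields a multi-valuation ring.
\end{abstract}

\section{Introduction}

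This paper concerns the main construction of Johnson's \emph{Dp-finite fields III} \cite{III}, which turns the type-definable subgroups of a field of finite dp-rank into a generalized valuation. That construction is the starting point for the analysis of rank 2 in \cite{IV}. For the classification of dp-finite fields, completed in \cite{VI}, we refer to the survey \cite{Ans}.

\subsection{Inflators and pedestals}\label{sec:defs}

The notions in this subsection are Johnson's. Let $K$ be a field with an infinite subfield $k$.

\begin{definition}\label{def:inflator}
Let $S$ be a $k$-algebra and $M$ a semisimple $S$-module of length $d \ge 1$. A \emph{$d$-inflator} on $K$ is a family of maps
\[ \varsigma : \Sub_K(K^n) \to \Sub_S(M^n) \qquad (n \ge 1) \]
which preserve inclusions, commute with $GL_n(k)$, and satisfy
\[ \varsigma(V \oplus W) = \varsigma(V) \oplus \varsigma(W), \qquad \ell(\varsigma(V)) = d \cdot \dim_K V \]
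for $V \le K^n$ and $W \le K^m$. It is \emph{malleable} if, whenever $V \le W \le K^n$ and $\varsigma(V) \le P \le \varsigma(W)$ with $\ell(P/\varsigma(V)) = 1$, there is $V'$ between $V$ and $W$ with $\dim V'/V = 1$ and $P \le \varsigma(V')$.
\end{definition}

Write $\Theta_\mu$ for the graph of a linear map $\mu$, so that $\Theta_a = K \cdot (1,a)$ for $a \in K$. The \emph{fundamental ring} $R$ consists of the $a \in K$ for which $\varsigma(\Theta_a)$ is the graph of an endomorphism of $M$, denoted $\res(a)$. The \emph{fundamental ideal} is $I = \{a \in R : \res(a) = 0\}$. Since $\varsigma(\Theta_a)$ and $M$ have the same length,
\begin{equation}\label{eq:crit}
a \in R \iff \varsigma(\Theta_a) \cap (0 \oplus M) = 0, \qquad
a \in I \iff \varsigma(\Theta_a) \supseteq M \oplus 0.
\end{equation}

Now let $\Kk$ be a monster model of an infinite dp-finite field, possibly with extra structure. Given a small $k \preceq \Kk$, let $\Lambda_n$ be the lattice of type-definable $k$-subspaces of $\Kk^n$. The field $k$ is \emph{magic} if no member of any $\Lambda_n$ has a proper type-definable subgroup of bounded index.

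For $H \le G$ in $\Lambda_1$, the \emph{breadth} $\br(G/H)$ is the supremum of those $m$ for which the interval $[H,G]$ contains groups $A < B_1, \ldots, B_m$ with the sum of the $B_i/A$ direct. In the terminology of \cite{III}, the $B_i$ generate a strict $m$-cube with base $A$, and breadth is reduced rank. A \emph{pedestal} is a group $A$ which occurs in this way with $m = \br(\Kk)$.

Finally, a \emph{flattening} of a bounded lattice is a surjection $G \mapsto G^\flat$ onto the subobject lattice of a semisimple object, which preserves meets and sends only the least element to $0$. A lattice has at most one flattening up to isomorphism (Remark~\ref{rem:unique}).

\begin{theorem}[= Theorem~9.3 in \cite{III}]\label{thm:main}
Let $k \preceq \Kk$ be magic. Then $r = \br(\Kk)$ is at most $\dpr(\Kk)$. For every pedestal $A$, there are a semisimple $k$-algebra $S$ of length $r$ and flattenings $[A^n,\Kk^n] \to \Sub_S(S^n)$, compatible with $\oplus$ and $GL_n(k)$, such that
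\[ \varsigma(V) = (V + A^n)^\flat \]
is a malleable $r$-inflator on $\Kk$. Its fundamental ring and ideal are
\[ R = \{a \in \Kk : aA \subseteq A\}, \qquad I = \{0\} \cup \{a \in R : \br(A/aA) = r\}. \]
\end{theorem}

By uniqueness of flattenings, $\varsigma$ is equivalent to the inflator written $\qsoc((V + A^n)/A^n)$ in \cite{III}. The term $\{0\}$ is left implicit there. It is needed when $A = 0$.

\subsection{Germs and flags}

There are two things to do: construct the target, and show that lengths are multiplied by $r$.

In \cite{III}, the target is the socle of $N = \Kk/A$ in a category of pro-objects. Its existence is deduced from the modular pregeometry of quasi-atoms developed in \S9.4 of \cite{I}, by way of the lattice of filters. We take instead the ring $S$ of partial endomorphisms of $N$ defined on essential subgroups, modulo agreement on an essential subgroup. A cube with base $A$ splits $S$ into $r$ right ideals, and each is easily seen to be simple.

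The length formula is proved in \cite{III} by comparing $V$ with a complementary subspace. This requires the subadditivity of breadth (Proposition~9.28 in \cite{I}), and a theory of balanced objects to convert breadth into length. We compare along a complete flag
\[ 0 = V_0 < V_1 < \cdots < V_n = \Kk^n. \]
Each $V_{i+1}/V_i$ is a copy of $\Kk$, so the length of $\varsigma(V_i)$ can rise by at most $r$ at each step. It rises by $rn$ altogether, and therefore by exactly $r$ each time. We never need to know the breadth of $\Kk^n$.

\subsection{Relation to earlier work}

The germ construction is classical. It is the spectral category of Gabriel and Oberst \cite{GO}, and the facts about essential subobjects behind it go back to Goldie \cite{Goldie}. We prove the little that we need. Johnson mentions this localization as a possible alternative in Remark~7.16 of \cite{III}, but does not pursue it. The idea of forcing upper bounds to be equalities by comparing with the total length $rn$ is from Lemma~8.4 of \cite{III}. Our contribution is to combine the germs with the flag, so that one lifting lemma (Lemma~\ref{lem:lift}) gives flattening, the length formula, and malleability. The computations in \S\ref{sec:ring} and \S\ref{sec:mal} are adapted from Johnson's.

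The golden lattices of \cite{V} give a route to valuations, and even to definable V-topologies, which bypasses inflators. They do not reprove Theorem~\ref{thm:main}. When inflators are needed in Proposition~8.2 of \cite{V}, they are taken from \cite{III}. We know of no other proof of the theorem.

\subsection{Notation and conventions}

Our $k$ is the $K_0$ of \cite{III}. Modules are right modules, $\ell$ denotes length, and semisimple objects have finite length. Definition~4.1 of \cite{III} lets $M$ be a semisimple object of any $k$-linear abelian category; the functor $\Hom(M,-)$ reduces this to Definition~\ref{def:inflator}. In our abelian categories, the subobjects of an object are assumed to form a set. Two subobjects \emph{meet} if their intersection is nonzero. Results in Johnson's papers are numbered as in the arXiv versions.

\subsection{Outline}

Theorem~\ref{thm:main} is proved in Part~\ref{part:2}, which depends only on \S\ref{sec:defs} and can be read first. The other two parts recover the remaining principal results of \cite{III}. Part~\ref{part:1} classifies 1-inflators. Part~\ref{part:3} obtains a multi-valuation ring from an arbitrary inflator, and then an invariant valuation ring on an unstable dp-finite field. Only this last application relies on a result from Johnson's series, namely Fact~\ref{fact:inf} from \cite{I}.

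\part{The algebra of inflators}\label{part:1}

We show that an inflator respects every matrix over its fundamental ring. The classification of 1-inflators follows by writing a subspace as the image of such a matrix.

\section{Specialization}

\subsection{Matrices over the fundamental ring}

Let $\varsigma$ be a $d$-inflator on $K$. Counting lengths gives $\varsigma(0) = 0$ and $\varsigma(K^n) = M^n$.

\begin{lemma}[cf.\ Proposition~5.7 in \cite{III} and \S3.2 in \cite{IV}]\label{lem:matrix}
The set $R$ is a $k$-subalgebra of $K$, and $\res : R \to \End_S(M)$ is a homomorphism of $k$-algebras. In particular, $I$ is a proper ideal. If $\mu$ is an $m \times n$ matrix over $R$ and $V \le K^n$, then
\[ \res(\mu)\, \varsigma(V) \subseteq \varsigma(\mu V). \]
\end{lemma}
\begin{proof}
For linear maps $\mu : K^n \to K^m$ and $\varphi : M^n \to M^m$, write $\mu \leadsto \varphi$ if $\varsigma(\Theta_\mu) = \Theta_\varphi$. We first show that
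\begin{equation}\label{eq:push}
\mu \leadsto \varphi \implies \varphi(\varsigma(V)) \subseteq \varsigma(\mu V).
\end{equation}
The sum $W = \Theta_\mu + (0 \oplus \mu V)$ is direct. So $\varsigma(W)$ contains the direct sum $\Theta_\varphi + (0 \oplus \varsigma(\mu V))$ and has the same length, and the two are equal. Since $V \oplus 0 \subseteq W$, this module contains $(u,0)$ for each $u \in \varsigma(V)$. Hence $\varphi(u) \in \varsigma(\mu V)$.

A matrix $\mu$ over $k$ satisfies $\mu \leadsto \mu$, by applying $(x,y) \mapsto (x, y + \mu x)$ to $K^n \oplus 0$. The relation $\leadsto$ respects block diagonal sums, since $\Theta_{\mu \oplus \nu}$ is a coordinate permutation of $\Theta_\mu \oplus \Theta_\nu$. It also respects composition. Indeed, if $\mu \leadsto \varphi$ and $\nu \leadsto \psi$, then (\ref{eq:push}) applied to $1 \oplus \nu$ gives
\[ \Theta_{\psi\varphi} = (1 \oplus \psi)\, \varsigma(\Theta_\mu) \subseteq \varsigma(\Theta_{\nu\mu}), \]
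and the lengths agree. As $a + b = (1\ \ 1)\,(a \oplus b)\,(1\ \ 1)^T$, the assertions about $R$ and $\res$ follow.

Any matrix $\mu$ factors as $\alpha\delta\beta$, where $\delta$ is the diagonal matrix listing its entries and $\alpha, \beta$ are matrices of zeros and ones. If $\mu$ is over $R$, it follows that $\mu \leadsto \res(\mu)$, and (\ref{eq:push}) applies.
\end{proof}

\subsection{1-inflators}

\begin{theorem}[= Theorem~5.20 and Corollary~5.21 in \cite{III}]
Let $M$ be simple. Then $\varsigma \mapsto (R,\res)$ is a bijection from the 1-inflators on $K$ with target $M$ to the pairs $(\Oo,\rho)$, where $\Oo \supseteq k$ is a valuation ring of $K$ and $\rho : \Oo \to \End_S(M)$ is a $k$-algebra homomorphism whose kernel is the maximal ideal. The inverse is given by
\begin{equation}\label{eq:one}
\varsigma(V) = \sum_{v \in V \cap \Oo^n} \rho(v) M,
\end{equation}
where $\rho(v)$ is regarded as a map $M \to M^n$.
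\end{theorem}
\begin{proof}
Fix $(\Oo,\rho)$, and write $V$ as the column space of an $n \times m$ matrix of rank $m$. Multiply on the right by the inverse of an $m \times m$ submatrix whose determinant has least valuation. By Cramer's rule the resulting matrix $\mu$ is over $\Oo$, and it has an $m \times m$ identity submatrix. Thus $V \cap \Oo^n = \mu \Oo^m$, and the right side of (\ref{eq:one}) is $\rho(\mu)M^m$, of length $m$. The other axioms are immediate, so (\ref{eq:one}) defines a 1-inflator. It sends $\Theta_a$ to $\Theta_{\rho(a)}$ if $a \in \Oo$, and to $0 \oplus M$ otherwise. Hence its pair $(R,\res)$ is $(\Oo,\rho)$.

Conversely, let $\varsigma$ be a 1-inflator. If $a \notin R$, then the simple module $\varsigma(\Theta_a)$ equals $0 \oplus M$ by (\ref{eq:crit}), and exchanging coordinates gives $a^{-1} \in I$. So $R$ is a valuation ring with maximal ideal $I$. With $\mu$ chosen as above for $\Oo = R$, Lemma~\ref{lem:matrix} gives $\res(\mu)M^m \subseteq \varsigma(\mu K^m) = \varsigma(V)$. Both sides have length $m$, so (\ref{eq:one}) holds.
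\end{proof}

\part{The construction of inflators}\label{part:2}

Section~\ref{sec:flat} builds the target, and \S\ref{sec:machine} proves the length formula and computes the ring and ideal. We work in an abelian category, which costs nothing and gives the abstract results of \S8 of \cite{III}. The reader may think throughout of quotients of type-definable groups, the case to which we specialize in \S\ref{sec:dp}.

\section{Flattening by germs}\label{sec:flat}

Throughout this section we assume the following.

\begin{assumption}\label{asm:N}
$N$ is an object of a $k$-linear abelian category $\Cc$. It has a subobject $U = U_1 \oplus \cdots \oplus U_r$ with every $U_i$ nonzero, but has no subobject which is a direct sum of $r+1$ nonzero objects.
\end{assumption}

\subsection{The ring of germs}

A subobject $E \le N$ is \emph{essential} if it meets every nonzero subobject of $N$.

\begin{lemma}\label{lem:ess}
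A subobject $E \le N$ is essential if and only if it meets every $U_i$.
\end{lemma}
\begin{proof}
If $E$ meets every $U_i$ but not some nonzero $C$, then $C \oplus \bigoplus_i (E \cap U_i)$ has $r+1$ nonzero summands. The converse is trivial.
\end{proof}

Essential subobjects are closed under finite intersections. Moreover, if $E, E'$ are essential and $s : E \to N$ is a morphism, then $s^{-1}(E')$ is essential. Indeed, for nonzero $C \le N$, the image $s(C \cap E)$ either is zero or meets $E'$, and in both cases $C$ meets $s^{-1}(E')$.

For any object $G$, let
\[ G^\flat = \varinjlim_{E \text{ essential}} \Hom(E,G). \]
Its elements, called \emph{germs}, are the morphisms from essential subobjects of $N$ to $G$, two being identified when they agree on an essential subobject. By the previous paragraph, composition makes $S = N^\flat$ a $k$-algebra and $G^\flat$ a right $S$-module.

The functor $G \mapsto G^\flat$ is $k$-linear, so it preserves finite direct sums, and $(N^n)^\flat = S^n$. For $G \le N^n$, the module $G^\flat$ consists of the germs in $S^n$ having a representative with image in $G$. It follows that
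\[ (G \cap H)^\flat = G^\flat \cap H^\flat, \qquad (\mu G)^\flat = \mu\, G^\flat \]
for $G, H \le N^n$ and $\mu \in GL_n(k)$. For $G \le N$ we also have
\begin{equation}\label{eq:ess}
G^\flat = S \iff G \text{ is essential}.
\end{equation}
For $\Rightarrow$, consider the germ of the identity. For $\Leftarrow$, restrict any $s : E \to N$ to $s^{-1}(G)$.

\begin{lemma}\label{lem:germs}
Let $G \le N^n$.
\begin{enumerate}
\item If $G \ne 0$, then $G^\flat \ne 0$.
\item If $0 \ne f \in G^\flat$, there is a nonzero $C \le G$ with $C^\flat \subseteq fS$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonzero subobject of a finite direct sum has a nonzero subobject which embeds in one summand: either it embeds in the last summand, or we pass to the kernel of that projection and use induction. After shrinking $G$, we may thus embed it in $N$, then in the essential subobject $U$, and then in some $U_i$. So suppose $G \le U_i$. By Lemma~\ref{lem:ess}, $G \oplus \bigoplus_{j \ne i} U_j$ is essential. Its projection onto $G$ has nonzero germ, since every essential subobject meets $G$.

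(2) Choose a representative $f : E \to G$. Its kernel is not essential, so fails to meet some $U_i$. Then $f$ maps $D = E \cap U_i \ne 0$ isomorphically onto some $C \le G$. Every germ $g \in C^\flat$ equals $fs$, where $s = (f|_D)^{-1} g \in S$.
\end{proof}

\begin{proposition}\label{prop:ss}
The right $S$-module $S$ is semisimple of length $r$.
\end{proposition}
\begin{proof}
By (\ref{eq:ess}), $S = U_1^\flat \oplus \cdots \oplus U_r^\flat$. The summands are nonzero by Lemma~\ref{lem:germs}(1). Given $0 \ne f \in U_i^\flat$, take $C \le U_i$ as in Lemma~\ref{lem:germs}(2). Then $E = C \oplus \bigoplus_{j \ne i} U_j$ is essential, so
\[ fS \supseteq C^\flat = E^\flat \cap U_i^\flat = U_i^\flat. \]
Thus $U_i^\flat$ is simple.
\end{proof}

\subsection{Lifting submodules}

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $G \le H \le N^n$. Let $P$ be a submodule with $G^\flat \le P \le H^\flat$, and put $m = \ell(P/G^\flat)$. There are nonzero $C_1, \ldots, C_m \le H$ such that the sum $G + C_1 + \cdots + C_m$ is direct, each $C_j^\flat$ is simple, and
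\[ P = (G \oplus C_1 \oplus \cdots \oplus C_m)^\flat. \]
\end{lemma}
\begin{proof}
Use induction on $m$, the case $m = 0$ being trivial. If $m > 0$, Proposition~\ref{prop:ss} gives a simple $L \le P$ with $L \cap G^\flat = 0$. Apply Lemma~\ref{lem:germs} to a generator of $L$, obtaining $C \le H$ with $0 \ne C^\flat \subseteq L$. Then $C^\flat = L$ and $(G \cap C)^\flat = 0$, so $G \cap C = 0$. Since $(G \oplus C)^\flat = G^\flat \oplus L$, the inductive hypothesis applies to $G \oplus C$.
\end{proof}

\begin{corollary}\label{cor:flat}
The maps $\Sub_\Cc(N^n) \to \Sub_S(S^n)$, $G \mapsto G^\flat$, are flattenings, compatible with $\oplus$ and $GL_n(k)$.
\end{corollary}
\begin{proof}
Only surjectivity remains. Take $G = 0$ and $H = N^n$ in Lemma~\ref{lem:lift}.
\end{proof}

\begin{remark}\label{rem:unique}
For subobjects $P, Q$ of a semisimple object, $P \le Q$ holds if and only if every subobject meeting $P$ also meets $Q$. (Consider a complement of $P \cap Q$ in $P$.) Consequently, for any flattening of any lattice,
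\[ G^\flat \le H^\flat \iff \text{every element meeting } G \text{ also meets } H. \]
The right side does not mention the flattening. So two flattenings differ by a unique isomorphism of their targets. If both are compatible with $\oplus$ and $GL_n(k)$, then by surjectivity so are these isomorphisms. The quasi-socle maps of \cite{III} are flattenings in our sense (Proposition~7.3 and Theorem~7.15 there), and hence agree with ours. This comparison only serves to translate notation, and is not used below.
\end{remark}

\section{From a pedestal to an inflator}\label{sec:machine}

For an object $X$ of an abelian category, $\br(X)$ is the supremum of the $m$ such that some subquotient of $X$ is a direct sum of $m$ nonzero objects. It cannot increase on passing to a subquotient.

\begin{assumption}[= Assumption~8.1 and Definition~8.2 in \cite{III}]\label{asm:K}
We are given a $k$-linear functor, omitted from the notation, from finite-dimensional $K$-vector spaces to a $k$-linear abelian category $\Cc$. In $\Cc$ we have $0 < r = \br(K) < \infty$. The subobject $A \le K$ is a pedestal, meaning that $N = K/A$ contains a direct sum $U_1 \oplus \cdots \oplus U_r$ of nonzero subobjects.
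\end{assumption}

Then $N$ satisfies Assumption~\ref{asm:N}. A subspace $V \le K^n$ is a direct summand, so it remains a subobject in $\Cc$. Let $\pi : K \to N$ be the quotient map, and set
\[ \overline{V} = (V + A^n)/A^n \le N^n, \qquad \varsigma(V) = \overline{V}^{\,\flat} \le S^n. \]

\subsection{Counting along a flag}

\begin{theorem}[= Theorem~8.5 in \cite{III}]\label{thm:machine}
The maps $\varsigma$ form an $r$-inflator on $K$.
\end{theorem}
\begin{proof}
Both $V \mapsto \overline{V}$ and $G \mapsto G^\flat$ respect inclusions, $\oplus$, and $GL_n(k)$. It remains to compute lengths.

Suppose $V \le W \le K^n$ and $\dim W/V = 1$. Then $W \cong V \oplus K$, so $\overline{W}/\overline{V}$ is a quotient of $K$. By Lemma~\ref{lem:lift}, it contains a direct sum of $\ell(\varsigma(W)/\varsigma(V))$ nonzero subobjects. By the definition of $r$,
\[ \ell(\varsigma(W)) - \ell(\varsigma(V)) \le r. \]
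Every subspace belongs to a complete flag $0 = V_0 < \cdots < V_n = K^n$. The numbers $\ell(\varsigma(V_i))$ go from $0$ to $\ell(S^n) = rn$ in $n$ steps of size at most $r$. Therefore $\ell(\varsigma(V_i)) = ri$ for all $i$.
\end{proof}

\subsection{The fundamental ring and ideal}\label{sec:ring}

\begin{proposition}[$\approx$ Proposition~8.10 in \cite{III}]\label{prop:ring}
The fundamental ring of $\varsigma$ is $R = \{a \in K : aA \le A\}$. For $a \in K^\times$,
\[ a \in I \iff \pi(a^{-1}A) \text{ is essential} \iff \bigl(a \in R \text{ and } \br(A/aA) = r\bigr). \]
\end{proposition}
\begin{proof}
The object $\overline{\Theta_a}$ is the image of $(\pi, \pi a) : K \to N^2$. Hence
\[ \overline{\Theta_a} \cap (0 \oplus N) = 0 \oplus \pi(aA), \qquad
\overline{\Theta_a} \cap (N \oplus 0) = \pi(a^{-1}A) \oplus 0, \]
the latter for $a \ne 0$. Apply $\flat$ and use (\ref{eq:crit}). By Lemma~\ref{lem:germs}(1), the first identity shows that $a \in R$ exactly when $\pi(aA) = 0$. By (\ref{eq:ess}), the second shows that $a \in I$ exactly when $G = \pi(a^{-1}A)$ is essential.

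For the last equivalence we may assume $a \in R$, since $I \subseteq R$. Then $G = a^{-1}A/A \cong A/aA$. If $G$ is essential, it contains $\bigoplus_i (G \cap U_i)$ and so has breadth $r$. Otherwise $G \oplus C \le N$ for some nonzero $C$, and $\br(G) + 1 \le \br(G \oplus C) \le r$.
\end{proof}

\subsection{Malleability}\label{sec:mal}

\begin{proposition}[= Proposition~8.12 in \cite{III}]\label{prop:mal}
Suppose there is a faithful exact $k$-linear functor from $\Cc$ to $k$-vector spaces whose composite with the functor of Assumption~\ref{asm:K} is isomorphic to restriction of scalars. Then $\varsigma$ is malleable.
\end{proposition}
\begin{proof}
The hypothesis lets us argue with elements. Let $V, W, P$ be as in Definition~\ref{def:inflator}. Lemma~\ref{lem:lift} gives a nonzero $C \le \overline{W}$ such that $C \cap \overline{V} = 0$, the module $C^\flat$ is simple, and $P = \varsigma(V) \oplus C^\flat$. Choose $w \in W$ whose image is a nonzero element of $C$. Then $w \notin V$. Put $V' = V + Kw$. As $\overline{V'}$ meets $C$, the module $\varsigma(V')$ meets $C^\flat$, and so contains it. Thus $P \le \varsigma(V')$.
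\end{proof}

\section{Dp-finite fields}\label{sec:dp}

Let $\Kk$ be as in \S\ref{sec:defs}, with $k$ magic. The following bound is standard; compare Proposition~4.5 in \cite{CKS}.

\begin{lemma}\label{lem:bound}
$\br(\Kk) \le \dpr(\Kk)$.
\end{lemma}
\begin{proof}
Let $A < B_1, \ldots, B_m$ be members of $\Lambda_1$, type-definable over a small set $T$, with the sum of the $B_i/A$ direct. Put $H_i = A + \sum_{j \ne i} B_j$, so that $B_i \cap H_i = A$. Since $k$ is magic, $B_i/A$ is unbounded. By Erd\H{o}s--Rado, $B_i$ contains a $T$-indiscernible sequence $(b_{i,j})_{j < \omega}$ whose terms are distinct modulo $A$, hence modulo $H_i$.

By compactness, some $T$-definable $X_i \supseteq H_i$ is disjoint from the cosets $\pm(b_{i,0} - b_{i,1}) + H_i$. By indiscernibility it is disjoint from $b_{i,j} - b_{i,j'} + H_i$ whenever $j \ne j'$. For any $\eta : \{1,\ldots,m\} \to \omega$, the element $c_\eta = \sum_i b_{i,\eta(i)}$ therefore satisfies
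\[ c_\eta - b_{i,j} \in X_i \iff j = \eta(i). \]
This is an ict-pattern of depth $m$, so $m \le \dpr(\Kk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \cite{III}, let $\Hh$ have as objects the quotients $G/H$ with $H \le G$ in some $\Lambda_n$. A morphism $G/H \to G'/H'$ is a $k$-linear map whose graph has type-definable preimage in $G \times G'$.

Type-definable sets are closed under products, intersections, and projections. Hence composites and $k$-linear combinations of morphisms are morphisms. For the same reason, $\Hh$ contains the finite direct sums, kernels, and cokernels formed in $k$-vector spaces, together with their canonical and induced maps, and the inverse of a bijective morphism is a morphism. So $\Hh$ is a $k$-linear abelian category, and its forgetful functor is faithful and exact. The subobjects of $G/H$ correspond to the interval $[H,G] \subseteq \Lambda_n$, so the two definitions of breadth agree.

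Every $\Kk$-linear map $\Kk^n \to \Kk^m$ is a morphism in $\Hh$. By Lemma~\ref{lem:bound}, Assumption~\ref{asm:K} holds with $K = \Kk$ and $\Cc = \Hh$. Now apply Proposition~\ref{prop:ss}, Corollary~\ref{cor:flat}, Theorem~\ref{thm:machine}, and Propositions~\ref{prop:ring} and \ref{prop:mal}.
\end{proof}

\part{Valuation rings from inflators}\label{part:3}

Johnson enlarges the fundamental ring by a process called mutation, and shows that the limit is a finite intersection of valuation rings. We keep his definitions and his test using the elements $1/(a-q)$. A partial fraction identity replaces his Vandermonde argument and the dichotomy between tame and wild elements.

\section{Mutation}

\subsection{The limiting ring}

Let $\varsigma$ be any $d$-inflator on $K$. For $0 \ne x \in K^m$ and $V \le K^n$, put
\[ V \otimes x = \{(v_1 x, \ldots, v_n x) : v \in V\}, \qquad M_x = \varsigma(Kx), \qquad \varsigma^x(V) = \varsigma(V \otimes x). \]
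Then $M_x$ has length $d$, and $\varsigma^x(V) \le M_x^n$ because $V \otimes x \le (Kx)^n$. The operation $V \mapsto V \otimes x$ preserves inclusions, $\oplus$, and dimension, and converts the action of $\mu \in GL_n(k)$ into that of $\mu \otimes 1_m$. So $\varsigma^x$ is a $d$-inflator with target $M_x$, the \emph{mutation} of $\varsigma$ along $Kx$. Let $R_x$ and $I_x$ be its fundamental ring and ideal. By (\ref{eq:crit}),
\begin{equation}\label{eq:mut}
a \in R_x \iff \varsigma(K \cdot (x,ax)) \cap (0 \oplus M^m) = 0.
\end{equation}
The \emph{limiting ring} $R_\infty$ is the union of the $R_x$ over all $m$ and $x$.

\begin{lemma}[$\approx$ Propositions~10.4 and 10.8 in \cite{III}]\label{lem:directed}
We have $R \subseteq R_x$ and $I \subseteq I_x$. The union defining $R_\infty$ is directed, so $R_\infty$ is a $k$-subalgebra of $K$.
\end{lemma}
\begin{proof}
For $a \in R$, apply Lemma~\ref{lem:matrix} to the map $v \mapsto (v,av)$ and the line $Kx$. This gives
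\[ \{(u, \res(a)u) : u \in M_x\} \subseteq \varsigma^x(\Theta_a) \subseteq M_x^2. \]
The first inclusion is an equality, by lengths. So $a \in R_x$, and $a \in I_x$ if $\res(a) = 0$.

Since $(\varsigma^x)^y = \varsigma^{y \otimes x}$, it follows that $R_x \subseteq R_{y \otimes x}$ and $R_y \subseteq R_{x \otimes y}$. The vectors $y \otimes x$ and $x \otimes y$ differ by a coordinate permutation, so they define the same ring by (\ref{eq:mut}).
\end{proof}

\subsection{Partial fractions}

Fix distinct $q_0, \ldots, q_d \in k$.

\begin{lemma}\label{lem:pf}
For each $a \in K \setminus k$, one of the elements $y_i = 1/(a - q_i)$ lies in $R_\infty$.
\end{lemma}
\begin{proof}
Let $y = (y_0,\ldots,y_d)$. The module $M_y$ has length $d$, so it cannot meet all $d+1$ coordinate axes of $M^{d+1}$. After renumbering the $q_i$, deletion of coordinate $0$ is injective on $M_y$. Put $x = (y_1,\ldots,y_d)$. The identities
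\[ y_0 y_i = \frac{y_0 - y_i}{q_0 - q_i} \qquad (1 \le i \le d) \]
show that $(x, y_0 x) = \mu y$, where $\mu$ is a matrix over $k$ whose first $d$ rows delete coordinate $0$. Thus $\mu M_y$ has length $d$ and does not meet $0 \oplus M^d$. By Lemma~\ref{lem:matrix} it is contained in $\varsigma(K \cdot (x, y_0 x))$, which also has length $d$. So the two are equal, and $y_0 \in R_x$ by (\ref{eq:mut}).
\end{proof}

\begin{theorem}[$\approx$ Theorem~10.12 in \cite{III}]\label{thm:multi}
The ring $R_\infty$ has at most $d$ maximal ideals, and its localizations at them are valuation rings of $K$. Hence it is an intersection of at most $d$ valuation rings. No element of $I$ is a unit in $R_\infty$; in particular, $R_\infty \ne K$ if $I \ne 0$.
\end{theorem}
\begin{proof}
Suppose $\mm_0, \ldots, \mm_d$ are distinct maximal ideals. Choose $a \in R_\infty$ with $a \equiv q_i \pmod{\mm_i}$ for all $i$. Then $a \notin k$, as $q_0 \ne q_1$, and no $a - q_i$ is a unit. This contradicts Lemma~\ref{lem:pf}.

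Let $\mm$ be a maximal ideal and $a \in K \setminus k$. Take $y = 1/(a - q_i) \in R_\infty$, so that $a = (1 + q_i y)/y$. The numerator and denominator cannot both lie in $\mm$. Hence $a$ or $a^{-1}$ belongs to $(R_\infty)_\mm$, which is therefore a valuation ring of $K$. Like any domain, $R_\infty$ is the intersection of its localizations at maximal ideals.

Lastly, an element of $I$ lies in every proper ideal $I_x$, so it has no inverse in any $R_x$.
\end{proof}

\section{Application to unstable fields}

Let $\Kk$ be as in \S\ref{sec:defs}. As in \cite{III} and \cite{V}, instability enters through the theory of infinitesimals in \cite{I}, which we do not reprove.

\begin{fact}[Corollary~8.7 and Proposition~10.1(2),(6) in \cite{I}]\label{fact:inf}
Magic subfields $k \preceq \Kk$ exist. If $\Kk$ is unstable and $k$ is magic, then $\Lambda_1 \ne \{0,\Kk\}$, and any two nonzero members of $\Lambda_1$ have nonzero intersection.
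\end{fact}

\begin{theorem}[= Theorem~11.1 in \cite{III}]
If $\Kk$ is unstable, then it has a non-trivial valuation ring which is $\Aut(\Kk/T)$-invariant for some small set $T$.
\end{theorem}
\begin{proof}
Fix a magic $k$ and let $r = \br(\Kk)$. There is a nonzero pedestal $A$. Indeed, if $r = 1$ then any member of $\Lambda_1 \setminus \{0,\Kk\}$ will do, and if $r > 1$ then every pedestal is an intersection $B_1 \cap B_2$ of nonzero groups.

Let $\varsigma$ be the inflator attached to $A$. Choose $b_i \in \Kk$ with $0 \ne \pi(b_i) \in U_i$. (These are the guarding elements of \S5 in \cite{V}.) By Fact~\ref{fact:inf}, there is a nonzero $\epsilon \in \bigcap_i b_i^{-1}A$. Then $\pi(\epsilon^{-1}A)$ contains each $\pi(b_i)$, so it is essential by Lemma~\ref{lem:ess}. Proposition~\ref{prop:ring} gives $\epsilon \in I$. By Theorem~\ref{thm:multi}, $\epsilon$ lies in a maximal ideal $\mm$ of $R_\infty$, and $\Oo = (R_\infty)_\mm$ is a valuation ring omitting $\epsilon^{-1}$.

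By (\ref{eq:mut}) and Corollary~\ref{cor:flat}, for nonzero $x \in \Kk^m$ we have
\[ a \in R_x \iff \forall t \in \Kk \ (tx \in A^m \implies tax \in A^m). \]
So every automorphism preserving $A$ preserves $R_\infty$. Choose $c \in \mm$ outside the finitely many other maximal ideals. If $T$ contains $c$ and $A$ is type-definable over $T$, then $\Aut(\Kk/T)$ preserves $\mm$, and hence $\Oo$.
\end{proof}

\end{document}
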